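\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\var}{\mathrm{var}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{property}{Property}
\newtheorem{cor}{Corollary}

\begin{document}

\title{\textbf{Sharp Thresholds for Bayesian Oracle Properties\\ under Cubic Root Asymptotics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a quasi-posterior with cubic root asymptotics and a fixed number $p$ of parameters, Jiang and Li proved four oracle properties when the inverse temperature satisfies $n^{2/5}\prec\lambda\prec n^{2/3}$. We find the exact range. Under a nondegeneracy condition, model selection consistency and the oracle properties of model averaging and MAP selection each hold if and only if $\lambda\prec n^{2/3}\ln n$. The mean oracle property has the same range when the leading bias of the oracle posterior mean is nonzero. For general priors it holds if also $\lambda\succ n^{2/7}$, and this bound is optimal. We then let $p\to\infty$ with $\ln p=o(n)$ and give a complexity penalty that suffices for the oracle properties. For the maximum score risk with independent noise predictors, it is necessary for selection consistency, including its leading constant. In this regime model averaging and MAP selection have different thresholds.
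\end{abstract}

MSC2020 Classification Codes: 62F15, 62E20.

\section{Introduction}

A procedure has an {\it oracle property}, in the terminology of \citet{fl01}, if it asymptotically loses nothing by having to learn the true model from the data. \citet{jl19} formulated four Bayesian versions of this notion and studied them for quasi-posteriors in non-regular problems. Their Theorem 3 treats cubic root asymptotics and gives a window of temperatures in which all four hold. In this paper we replace that window by necessary and sufficient conditions, and extend the theory to high dimensions.

We begin with the setting. The data $\DD=\{D_1,\ldots,D_n\}$ are i.i.d. A loss $g$ defines the risks $R_n(\theta)=n^{-1}\sum_i g(D_i,\theta)$ and $R(\theta)=\E g(D_1,\theta)$ on $\Theta\subset\R^p$, and $\theta^*$ minimizes $R$. A model is a nonempty set $M\subseteq\{1,\ldots,p\}$. Its parameter space is $\Theta_M=\Theta\cap\R^M$, where $\R^M$ consists of the vectors that vanish outside $M$. The true model $M^*$ is the support of $\theta^*$, and $s=|M^*|\geq1$. Given Lebesgue densities $\pi(\theta|M)$ on $\Theta_M$ and constants $w_M>0$, the quasi-posterior is
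\begin{equation}\label{post}
\pi(\theta,M|\DD)\propto e^{-\lambda R_n(\theta)}\pi(\theta|M)\pi(M),\qquad \pi(M)\propto w_Me^{-\kappa|M|}.
\end{equation}
The inverse temperature $\lambda$ and the complexity penalty $\kappa$ depend on $n$. {\it Throughout the paper, $\lambda\to\infty$ and $0\leq\kappa=o(\lambda)$.} Jiang and Li consider $\kappa=0$. Our results are expressed through the total penalty per parameter,
$$K=\kappa+\tfrac12\ln\lambda .$$

\subsection{In fixed dimension the range of temperatures can be found exactly}

We show that model selection is consistent if and only if $K/(\lambda n^{-2/3})\to\infty$. For $\kappa=0$, and under the conditions of Section \ref{fixed}, the window $n^{2/5}\prec\lambda\prec n^{2/3}$ is replaced as follows. Here $\prec$ means ``of smaller order than''.

\noindent 1. {\it The upper end is $n^{2/3}\ln n$.} At this order, $\pi(M^*|\DD)$ converges in distribution to a nondegenerate Bernoulli variable. Above it, and in particular for $\lambda=n$, it converges to zero.

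\noindent 2. {\it The lower end concerns only the posterior mean.} It disappears if the leading bias of the oracle posterior mean is nonzero. The best condition valid for all priors is $\lambda\succ n^{2/7}$.

\subsection{In increasing dimension the threshold has an explicit constant}

When $p\to\infty$, we identify a critical value $\Psi$ of $K$. It depends on the distribution of the data through a single constant. Its formula changes at a value $\lambda_c\asymp n^{2/3}(\ln p)^{1/3}$. Below $\lambda_c$, many redundant models can jointly outweigh the true model although none does so alone. MAP selection then succeeds with a smaller penalty than model averaging requires.

\subsection{Related works}

Cubic root limits for extremum estimators are due to \citet{kp90}. \citet*{jpw15} obtained the limits of the quasi-posterior mean within a known model, for $\lambda$ below, at and above $n^{2/3}$, and studied its bias. \citet{jl19}, the closest work to ours, added model uncertainty in the first of these regimes. Sufficient conditions for selection consistency with likelihoods, fractional likelihoods and smooth quasi-likelihoods appear in \citet{yp17}, \citet{ll26} and \citet{hj26}. \citet*{rar26} found a temperature threshold for the posterior mean in a single regular model.

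For the zero-one loss in high dimensions, \citet{jt08} and \citet{sm23} bound the risk of Gibbs posteriors. \citet*{mbr21} give rates for the maximum score estimator and show that a penalized version selects a superset of the true model. \citet{cl18} control the size of the selected model with an $\ell_0$ penalty of order $\{\ln(p\vee n)/n\}^{1/2}$. Our distributional assumptions are stronger than theirs. In return we obtain exact selection and the critical penalty, which on their scale has order $(\ln p/n)^{2/3}$.

The formula for $\Psi$ and the truncated first moment argument behind it are modeled on the random energy model of \citet{d81}. The proof of Proposition \ref{limit}(iii) follows the Cameron--Martin argument of \citet*{ccjn25}, with a linear shift as in \citet{cr26}.

\subsection{Organization of the paper}

Section 2 recalls the oracle properties. Sections 3 and 4 treat fixed and increasing dimension. Section 5 verifies our assumptions for the maximum score risk. Section 6 is a discussion, and Section 7 contains the proofs.

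We write $x_n\prec y_n$ or $y_n\succ x_n$ if $x_n/y_n\to0$, and $x_n\asymp y_n$ if both ratios are bounded. The positive constants $c,C$ may change from line to line. Suprema are assumed to be determined by countable subfamilies, and $g$ to be jointly measurable. We set
$$Q(\theta)=R(\theta)-R(\theta^*),\qquad S_n(\theta)=R_n(\theta)-R_n(\theta^*)-Q(\theta),$$
and define the marginal quasi-likelihood and the posterior odds by
$$m(M)=\int_{\Theta_M}e^{-\lambda\{Q(\theta)+S_n(\theta)\}}\pi(\theta|M)d\theta,\qquad
\Lambda(M)=\frac{\pi(M|\DD)}{\pi(M^*|\DD)}=\frac{\pi(M)m(M)}{\pi(M^*)m(M^*)}.$$
Three scales will recur:
$$a=\min(\lambda^{1/2},n^{1/3}),\qquad \beta=\lambda/a^2=\max(1,\lambda n^{-2/3}),\qquad \nu=a^{3/2}n^{-1/2}\leq1 .$$
For $j\notin M^*$ we write $M_j=M^*\cup\{j\}$. The $j$th unit vector is $e_j$.

\section{Bayesian Oracle Properties}

The following definitions are those of \citet{jl19}. Let $\widehat M$ be a MAP model, that is, a maximizer of $\pi(M|\DD)$. Let $\Pi$ denote posterior distributions of $\theta$.

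\begin{property}[Selection consistency]
$\pi(M^*|\DD)=1-o_p(1)$.
\end{property}
\begin{property}[Model averaging]
$\sup_A|\Pi(A|\DD)-\Pi(A|M^*,\DD)|=o_p(1)$.
\end{property}
\begin{property}[MAP selection]
$\sup_A|\Pi(A|\widehat M,\DD)-\Pi(A|M^*,\DD)|=o_p(1)$.
\end{property}
\begin{property}[Posterior mean]
$\|\E(\theta|\DD)-\E(\theta|M^*,\DD)\|=o_p(1)\,\|\E(\theta|M^*,\DD)-\theta^*\|$.
\end{property}

Jiang and Li show that Property 1 always implies Properties 2 and 3. To prove necessity we use the following elementary identities.

\begin{prop}\label{tv}
For \eqref{post}, the suprema in Properties 2 and 3 equal $1-\pi(M^*|\DD)$ and $I(\widehat M\neq M^*)$, respectively.
\end{prop}

\section{Cubic Root Asymptotics in Fixed Dimension}\label{fixed}

In this section $p$ is fixed and all $2^p-1$ models are candidates. We assume $s<p$; the sufficiency statements also hold for $s=p$, with the same proofs. On $T_n=a(\Theta-\theta^*)$ define
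$$G_n(t)=-(na)^{1/2}S_n(\theta^*+t/a).$$

\begin{itemize}
\item[(A1)] $\Theta$ is compact and $R$ is continuous, with a unique minimizer $\theta^*$ in the interior of $\Theta$. Near $\theta^*$, $R$ is three times continuously differentiable, and $V=\nabla^2R(\theta^*)$ is positive definite.
\item[(A2)] Each $\pi(\cdot|M)$ is bounded. For $M\supseteq M^*$ it is positive and continuously differentiable near $\theta^*$.
\item[(A3)] $\xi_n=\sup_{t\in T_n}|G_n(t)|/(1+\|t\|)=O_p(1)$. The process $G_n$ converges weakly, uniformly on compact sets, to a centered Gaussian process $G$ with continuous paths. For each $c>0$, $G(c\,\cdot)$ has the law of $c^{1/2}G$.
\item[(A4)] $\E\{G(t)-G(t')\}^2=L(t-t')$, where $L(t)>0$ for $t\neq0$.
\end{itemize}

For $\lambda\prec n^{2/3}$, (A1)--(A3) follow from conditions (C1)--(C8) of \citet{jl19}. In particular, their proof of Theorem 3 records the convergence and growth statements in (A3), from Lemmas B.2 and B.6 of \citet*{jpw15}, and the scaling follows from the definition of the covariance kernel in (C4). For larger $\lambda$, (A3) is the same statement at the scale $n^{1/3}$. Condition (A4) says that $G$ has stationary, nondegenerate increments. It is standard in this literature \citep[see][]{ccjn25} and is needed only for some of our conclusions.

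\subsection{Model averaging and MAP selection}

Let $q(t)=t^\top Vt/2$ and $Z=G-q$. By (A3), $\sup_t|G(t)|/(1+\|t\|)<\infty$ almost surely, so we may define
$$z_M=\max_{t\in\R^M}Z(t),\qquad \Delta=\max_{M\supsetneq M^*}\frac{z_M-z_{M^*}}{|M|-s},\qquad F(\rho)=\PP(\Delta\leq\rho).$$
Thus $n^{-2/3}\Delta$ describes the largest gain in empirical risk per redundant parameter. The next result replaces the BIC approximation and covers all $\lambda$.

\begin{prop}\label{bic}
Assume (A1)--(A3). Then $\ln m(M^*)=-\frac s2\ln\lambda+O_p(\beta)$, and:

\noindent (i) if $M\not\supseteq M^*$, then $\Lambda(M)\leq e^{-c\lambda}$ with probability tending to one;

\noindent (ii) if $\beta$ is bounded, then $\ln\Lambda(M)=-(|M|-s)K+O_p(1)$ for $M\supseteq M^*$;

\noindent (iii) if $\beta\to\infty$, then $\beta^{-1}\{\ln\Lambda(M)+(|M|-s)K\}\to z_M-z_{M^*}$ in distribution, jointly over $M\supseteq M^*$.
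\end{prop}

We also need some facts about the limit. Let $N=\int_{\R^{M^*}}tG(t)e^{-q(t)}dt\big/\int_{\R^{M^*}}e^{-q(t)}dt$, a centered normal vector.

\begin{prop}\label{limit}
Assume (A1) and (A3).

\noindent (i) If $\PP(\Delta>0)>0$, then $F(\rho)<1$ for every finite $\rho$.

\noindent If (A4) also holds, then:

\noindent (ii) for all $v\in\R^p$ and $x>0$, the events $\{Z(v)>\sup_{\|t-v\|\geq1}Z(t)+x\}$ and $\{Z(v)>\sup_tZ(t)-x\}$ have positive probability;

\noindent (iii) for each $M$, almost surely $Z$ has a unique maximizer over $\R^M$, and its coordinates in $M$ are nonzero;

\noindent (iv) $F$ is continuous, $F(0)=0$, and $0<F(\rho)<1$ for $0<\rho<\infty$;

\noindent (v) $\var(N)\neq0$, and for all $c_1,c_2>0$, $\int_{\R^{M^*}}te^{c_1G(t)-c_2q(t)}dt\neq0$ almost surely.
\end{prop}

\begin{thm}\label{select}
Assume (A1)--(A3), and let $\rho_n=Kn^{2/3}/\lambda$.

\noindent (i) If $\rho_n\to\infty$, then Properties 1--3 hold.

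\noindent (ii) If $\PP(\Delta>0)>0$, in particular under (A4), then each of Properties 1--3 implies $\rho_n\to\infty$.

\noindent (iii) Under (A4), if $\rho_n\to\rho\in[0,\infty)$, then $\PP(\widehat M=M^*)\to F(\rho)$, and $\pi(M^*|\DD)$ converges in distribution to a Bernoulli variable with mean $F(\rho)$.
\end{thm}

For $\kappa=0$, the condition $\rho_n\to\infty$ means $\lambda\prec n^{2/3}\ln n$, and $\lambda\sim cn^{2/3}\ln n$ gives $\rho=1/(3c)$. For $\lambda=n$, the condition means $\kappa\succ n^{1/3}$. Under (A4), a penalty $\kappa$ of order $\ln n$ then gives $\pi(M^*|\DD)=o_p(1)$.

The hypothesis in (ii) cannot be dropped. For $g(D,\theta)=\|\theta-\theta^*\|^2+D\|\theta-\theta^*\|^{1/2}$ with standard normal $D$, we have $\Delta=0$. Integration in polar coordinates gives $\Lambda(M)=O_p(a^{s-|M|})$ for $M\supsetneq M^*$, so Property 1 holds for every $\lambda$.

\subsection{Mean oracle property}

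Let $\bar\theta$ and $\bar\theta_M$ be the nonrandom vectors obtained from $\E(\theta|\DD)$ and $\E(\theta|M,\DD)$ by replacing $R_n$ with $R$ in \eqref{post}.

\begin{thm}\label{mean}
Assume (A1)--(A4). Property 4 holds if and only if $\rho_n\to\infty$ and
\begin{equation}\label{crit}
\|\bar\theta-\bar\theta_{M^*}\|\prec\|\bar\theta_{M^*}-\theta^*\|+n^{-1/2}\lambda^{1/4}.
\end{equation}
If $\lambda\prec n^{2/3}$, then (A4) may be replaced by $\var(N)\neq0$.
\end{thm}

To make \eqref{crit} explicit, let $\nabla_M$ denote the gradient and $V_M(\theta)$ the Hessian of $R$ in the coordinates $M$. For $M\supseteq M^*$, the leading bias of the posterior mean is $b_M/\lambda$, where
$$b_M=V_M(\theta^*)^{-1}\,\nabla_M\big\{\ln\pi(\theta|M)-\tfrac12\ln\det V_M(\theta)\big\}\big|_{\theta=\theta^*}\in\R^M .$$

\begin{cor}\label{range}
Under the assumptions of Theorem \ref{mean}, let $\kappa=0$.

\noindent (i) If $b_{M^*}\neq0$, then Property 4 holds if and only if $\lambda\prec n^{2/3}\ln n$.

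\noindent (ii) For any value of $b_{M^*}$, Properties 1--4 hold if $n^{2/7}\prec\lambda\prec n^{2/3}\ln n$.

\noindent (iii) Suppose that $R$ and the priors have one more continuous derivative near $\theta^*$, that $b_{M^*}=0$, and that $e_j^\top b_{M_j}\neq0$ for some $j\notin M^*$. Then Property 4 holds if and only if $n^{2/7}\prec\lambda\prec n^{2/3}\ln n$.
\end{cor}

The gradients of the log priors at $\theta^*$ can be chosen freely. Hence every sufficiently smooth risk admits priors as in (iii), and the exponent $2/7$ is optimal. Part (ii) contains Theorem 3 of \citet{jl19}, whose proof also uses the nondegeneracy of $\var(N)$, there denoted $\mathcal V_{M^*}$.

\section{Cubic Root Asymptotics in Increasing Dimension}\label{high}

Now let $p\to\infty$ with $\ell=\ln p\prec n$, while $M^*$ stays fixed. The candidates form any family $\mathcal M_n$ containing $M^*$, possibly all models. We take $\Theta=[-B,B]^p$, $w_M=1$ and $\pi(\theta|M)=\prod_{j\in M}\varphi(\theta_j)$, for a fixed positive, continuously differentiable density $\varphi$ on $[-B,B]$. Write
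$$k=k(M)=\max(1,|M\setminus M^*|).$$

Some of the noise in $R_n$ is shared by all models and does not contribute to the threshold. We therefore allow a decomposition $g(\cdot,\theta)-g(\cdot,\theta^*)=\bar g_\theta+\tilde g_\theta$, with centered empirical averages $S_n=\bar S_n+\tilde S_n$. The following conditions are uniform in $n$, $M\in\mathcal M_n$ and $\theta\in\Theta_M$.

\begin{itemize}
\item[(B1)] The problem restricted to $\Theta_{M^*}$ does not depend on $n$ and satisfies (A1), (A3) and (A4). Also, $Q(\theta)\geq c\min(1,\|\theta-\theta^*\|^2)$.
\item[(B2)] For each $\epsilon>0$, $\sup_{M,\theta}\{|\bar S_n(\theta)|-\epsilon Q(\theta)\}=O_p(n^{-2/3})$.
\item[(B3)] $|\tilde g_\theta|\leq C$, and $\E\sup_{\theta\in\Theta_M,\,Q(\theta)\leq u}|\tilde S_n(\theta)|\leq Ck^{3/4}u^{1/4}n^{-1/2}$ for all $u>0$.
\item[(B4)] There is a constant $\tau>0$ such that, for each $\epsilon>0$,
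$\var(\tilde g_\theta)\leq(1+\epsilon)\tau\sqrt{kQ(\theta)}+C_\epsilon Q(\theta)$.
\end{itemize}

One may take $\bar g=0$, in which case (B2) is trivial. The next condition is used only for the converse. It says that the redundant coordinates act independently and that $\tau$ is attained.

\begin{itemize}
\item[(B5)] $\mathcal M_n$ contains all $M_j$. The observation $D$ has a component $W$ with $\bar g_\theta=\E\{g(D,\theta)-g(D,\theta^*)|W\}$. Given $W$, the restrictions of $g(D,\cdot)$ to $\Theta_{M_j}$, $j\notin M^*$, are i.i.d. as functions of $(\theta_{M^*},\theta_j)$, and the joint law of each with $W$ does not depend on $n$. On $\Theta_{M_j}$, $R$ is twice continuously differentiable, $\E\{g(D,\theta)-g(D,\theta')\}^2\leq C\|\theta-\theta'\|$, and $\var(\tilde g_\theta)/\sqrt{Q(\theta)}\to\tau$ as $\theta\to\theta^*$ along some ray.
\end{itemize}

Define $\Gamma=\frac34(\tau\ell/n)^{2/3}$, $\lambda_c=2(n^2\ell/\tau^2)^{1/3}$, and
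\begin{equation}\label{psi}
\Psi=\max_{0\leq\omega\leq1}\{(1-\omega)\ell+\omega^{2/3}\lambda\Gamma\}
=\begin{cases}\{1+\frac12(\lambda/\lambda_c)^3\}\ln p,&\lambda\leq\lambda_c,\\[2pt]
\frac32(\lambda/\lambda_c)\ln p=\lambda\Gamma,&\lambda\geq\lambda_c.\end{cases}
\end{equation}
The meaning of \eqref{psi} is that about $p^{1-\omega}$ redundant coordinates can each lower the empirical risk by $\omega^{2/3}\Gamma$. The upper bound rests on the following estimate.

\begin{prop}\label{noise}
Assume (B3) and (B4), and fix $\alpha\in(0,1)$. Let $\mathcal G$ be the event that
$$|\tilde S_n(\theta)|\leq\alpha Q(\theta)+\alpha^{-1}k(M)\Gamma\quad\text{for all }M\in\mathcal M_n,\ \theta\in\Theta_M .$$
Then $\PP(\mathcal G)\to1$. For all large $n$ and all such $M,\theta$,
\begin{equation}\label{mgf}
\E\big[I(\mathcal G)e^{-\lambda\{\alpha Q(\theta)+\tilde S_n(\theta)\}}\big]\leq\exp\{\alpha^{-2}k(\Psi-\ell)\}.
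\end{equation}
\end{prop}

\begin{thm}\label{highthm}
Assume (B1)--(B4), and fix $\epsilon\in(0,1)$.

\noindent (i) If $K\geq(1+\epsilon)\Psi$, then Properties 1--3 hold. If $K\geq(1+\epsilon)\Psi+\ln(1/\nu)$, then Property 4 also holds. The added term vanishes for $\lambda\geq n^{2/3}$.

\noindent (ii) If $K\geq(1+\epsilon)\lambda\Gamma$ and $\max_{M\in\mathcal M_n}|M|\prec(n/\ln p)^{2/3}$, then Property 3 holds.

\noindent If (B5) also holds, then:

\noindent (iii) $K\leq(1-\epsilon)\Psi$ implies $\pi(M^*|\DD)=o_p(1)$, so that Properties 1 and 2 fail;

\noindent (iv) $K\leq(1-\epsilon)\lambda\Gamma$ implies $\PP(\widehat M=M^*)\to0$, so that Property 3 fails.
\end{thm}

For example, $\lambda=n$ and $\kappa=(1+\epsilon)\frac34n^{1/3}(\tau\ln p)^{2/3}$ give all four properties whenever $\ln p\prec n$. Under (B5), the constant $\frac34$ cannot be lowered. If $\lambda/\lambda_c$ stays below a constant less than one, then $\Psi/(\lambda\Gamma)$ stays above a constant greater than one. Between these two thresholds, under (B5) and the size restriction in (ii), $\widehat M=M^*$ with probability tending to one although $\pi(M^*|\DD)=o_p(1)$.

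\section{Maximum Score Estimation}\label{score}

Let $D=(Y,X_0,X)$ with $Y\in\{-1,1\}$ and $X\in\R^p$. The maximum score loss of \citet{m75} is
$$g(D,\theta)=-YI(X^\top\theta\geq X_0).$$
Let $\theta^*$ be interior to $\Theta=[-B,B]^p$ and put $U=X_0-X^\top\theta^*$. The nonzero part of $\theta^*$ and the law of $W=(Y,X_0,X_{M^*})$ are fixed, as is the law of $D$ when $p$ is fixed. All bounds below are uniform.

\begin{itemize}
\item[(M1)] Given $X=x$, $U$ has a density $f(u|x)$, and $r(u|x)=-\E(Y|U=u,X=x)f(u|x)$ satisfies $u\,r(u|x)\geq0$. The functions $f,r$ and their first two derivatives in $u$ are bounded and continuous in $u$. Also $f(0|x)\geq c$ and $r'(0|x)\geq c$.
\item[(M2)] $\E(v^\top X)^2\geq c\|v\|^2$ and $\E(v^\top X)^4\leq C\|v\|^4$ for $v\in\R^{M\cup M^*}$ and every candidate $M$.
\item[(M3)] The variables $X_j$, $j\notin M^*$, are independent of $W$ and are i.i.d. from a fixed law with mean 0 and variance 1. All $M_j$ are candidates.
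\end{itemize}

The sign condition on $r$ is implied by the usual conditional median restriction.

\begin{prop}\label{ms}
Assume (M1) and (M2). For fixed $p$, (A1), (A3) and (A4) hold for every $\lambda$. For $p\to\infty$, (B1)--(B4) hold with $\bar g=0$ and some $\tau$. If (M3) is added, then (B1)--(B5) hold with
$$\tau=\frac{\E f(0|X)\;\E|X_j-X_j'|}{\sqrt{2\,\E r'(0|X)}},$$
where $X_j'$ is an independent copy of $X_j$, $j\notin M^*$.
\end{prop}

Thus Theorem \ref{highthm}(i) and (ii) cover correlated designs, and the thresholds are exact for independent noise predictors, which need not be Gaussian.

\section{Discussion}

Under cubic root asymptotics, a redundant parameter improves the log quasi-likelihood by an amount of order $\lambda n^{-2/3}$, while the prior and the integration over that parameter cost $K$. In fixed dimension the improvement remains random and unbounded in the limit, so $K$ must be of larger order. In increasing dimension the best improvement concentrates, and a sharp constant emerges.

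The high dimensional results leave some questions open. We have kept the true model fixed, and we do not describe the critical window $K\sim\Psi$. Our condition for Property 4 in Theorem \ref{highthm} is only shown to be sufficient. We also do not determine the exact constant for correlated noise predictors.

\section{Technical Details}

\subsection{Proof of propositions}

\begin{proof}[Proof of Proposition \ref{tv}]
Under $\Pi(\cdot|M,\DD)$ the support of $\theta$ is almost surely $M$. These distributions are therefore mutually singular, and $\Pi(\cdot|\DD)$ is their mixture with weights $\pi(M|\DD)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bic}]
The asymptotic claims of Section \ref{fixed} can be checked along subsequences. Any subsequence has a further one on which
$$\nu\to\nu_\infty\in[0,1],\qquad\beta\to\beta_\infty\in[1,\infty],\qquad\rho_n\to\rho\in[0,\infty],$$
and $(G_n,\xi_n)$ converges in law. The posterior is a function of $G_n$. By the almost sure representation theorem \citep[Theorem 1.10.4]{vw96}, we may assume that almost surely $G_n\to G$ locally uniformly and $\xi_n$ is bounded. We fix such a sample point, on which constants may depend. The proofs of Theorems \ref{select} and \ref{mean} use the same convention.

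Put $q_n(t)=a^2Q(\theta^*+t/a)$ and $Z_n=\nu G_n-q_n$, so that $-\lambda(Q+S_n)=\beta Z_n$. By (A1), $q_n(t)\geq c\|t\|^2$ on $T_n$ and $q_n\to q$ locally uniformly. Hence
\begin{equation}\label{coercive}
Z_n(t)\leq C-c\|t\|^2\ \text{ on }T_n,\qquad Z_n\to\nu_\infty G-q\ \text{ locally uniformly}.
\end{equation}
For $M\supseteq M^*$ define
$$I_M(h)=\int_{T_n\cap\R^M}h(t)e^{\beta Z_n(t)}\pi(\theta^*+t/a|M)dt,$$
so that $m(M)=a^{-|M|}I_M(1)$. If $\beta_\infty<\infty$, dominated convergence gives
\begin{equation}\label{warm}
I_M(h)\to\pi(\theta^*|M)\int_{\R^M}h\,e^{\beta_\infty(\nu_\infty G-q)}dt\qquad\text{for }h(t)=1\text{ and }h(t)=t .
\end{equation}
If $\beta_\infty=\infty$, then $\nu_\infty=1$, and for every closed set $A$,
\begin{equation}\label{cold}
\beta^{-1}\ln I_M(1)\to z_M,\qquad
\limsup\beta^{-1}\ln I_M\{(1+\|t\|)I(t\in A)\}\leq\sup_{A\cap\R^M}Z .
\end{equation}
For the upper bounds, use $e^{\beta Z_n}\leq e^{(\beta-1)\sup Z_n}e^{Z_n}$, with the supremum over $A\cap T_n\cap\R^M$, and apply \eqref{coercive}. For the lower bound, integrate over an arbitrarily small fixed ball around a maximizer of $Z$ on $\R^M$. Since $\ln a=\frac12\ln\lambda-\frac12\ln\beta$, this proves (ii), (iii) and the expansion of $\ln m(M^*)$.

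If $M\not\supseteq M^*$, then $\inf_{\Theta_M}Q>0$, whereas $\sup_\Theta|S_n|\leq C(a/n)^{1/2}\to0$. Thus $m(M)\leq e^{-c\lambda}$ eventually, with nonrandom $c$. As $\kappa$ and $\ln m(M^*)$ are $o(\lambda)$, (i) follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{limit}]
(i) Regard $G$ as a centered Gaussian element of the separable Banach space of continuous functions $h(t)=o(\|t\|^{3/2})$, $\|t\|\to\infty$, with norm $\sup_t|h(t)|/(1+\|t\|^{3/2})$. Its support is a linear subspace \citep[Theorem 3.6.1]{b98}. By the scaling in (A3), the support is invariant under $h\mapsto h_c=c^2h(\cdot/c)$. The functional $\Delta(h)$, defined with $h$ in place of $G$, is continuous, because the maximizers of $h-q$ are bounded for bounded $h$. Also $\Delta(h_c)=c^2\Delta(h)$. So if $\Delta$ is positive somewhere on the support, every open set $\{\Delta>\rho\}$ meets the support.

Now assume (A4). The function $L$ is continuous and $L(ct)=|c|L(t)$. The function $e^{-L}$ is positive definite, since $e^{-L(t-t')}=\E e^{i\sqrt2\{G(t)-G(t')\}}$. It is thus the characteristic function of a symmetric 1-stable law. Hence $L(t)=\int|u^\top t|\mu(du)$ for a finite measure $\mu$ on the unit sphere \citep[Theorem 2.4.3]{st94}. Comparing covariances, we may write
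$$G(t)=\int\!\!\int_0^{u^\top t}\mathbb W(dx,du),$$
where $\mathbb W$ is white noise with intensity $dx\,\mu(du)$ and the inner integral is oriented. For a nonzero square integrable $\phi$, put $h(t)=\int\int_0^{u^\top t}\phi(x,u)\,dx\,\mu(du)$. Regression on $\zeta=\mathbb W(\phi)/\|\phi\|_2^2$ gives
\begin{equation}\label{shift}
G=G^\perp+\zeta h,\qquad\zeta\text{ nondegenerate normal and independent of }G^\perp .
\end{equation}
In particular, $G+h$ and $G$ have equivalent laws. We use two choices of $\phi$.

{\it A peak at $v$.} Take $\phi=\chi'(x-u^\top v)$ with $\chi(x)=(1-|x|)_+$. Then $h$ is bounded and continuous, and
\begin{equation}\label{peak}
h(v)-h(t)=\int\min\{1,|u^\top(t-v)|\}\mu(du)\geq\frac{L(t-v)}{\max(1,\|t-v\|)}\geq c\min(1,\|t-v\|).
\end{equation}

{\it A linear shift.} The matrix $\Sigma=\int uu^\top\mu(du)$ is invertible by (A4). Take $\phi=u^\top\Sigma^{-1}w\,I(|x|\leq r)$. Then $h(t)=w^\top t$ for $\|t\|\leq r$, and $|h(t)|\leq C\|w\|\|t\|$ for all $t$.

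We also use Lemma 2.6 of \citet{kp90}: a continuous Gaussian process on a $\sigma$-compact metric space, whose increments between distinct points have positive variance, almost surely has at most one maximizer.

(ii) Use the peak at $v$ and fix $G^\perp$. The function $G^\perp-q$ is continuous and bounded above. By \eqref{peak}, both events occur for all sufficiently large $\zeta$.

(iii) Uniqueness follows from the lemma. Suppose that, for some $j\in M$ and $r>1$, the maximizer has positive probability of lying in $\{t_j=0,\|t\|\leq r-1\}$. Let $y\in(0,1)$. Up to a random additive constant, the process $Z(t)+ye_j^\top Vt$ has the law of $Z(t-ye_j)$, by (A4). So its maximizer over $\R^M\cap\{\|t\|\leq r\}$ has $j$th coordinate $y$ with positive probability. By the linear shift and equivalence of laws, the same is true of $Z$. This gives uncountably many atoms for one random variable, which is impossible.

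(iv) Part (iii) for the full model gives $\Delta>0$ almost surely. Part (i) then gives $F(\rho)<1$, and (ii) with $v=0$ gives $F(\rho)>0$. Fix $\rho>0$ and $M\supsetneq M^*$. Apply the lemma to $Z(t)-\rho(|M|-s)I(t\notin\R^{M^*})$ on the topological disjoint union of $\R^{M^*}$ and $\R^M\setminus\R^{M^*}$. On the event $z_M-z_{M^*}=\rho(|M|-s)$ this process has two maximizers, so the event is null.

(v) Use the linear shift with $0\neq w\in\R^{M^*}$. As $r\to\infty$, the covariance of $w^\top N$ and $\mathbb W(\phi)$ tends to $\int(w^\top t)^2e^{-q}dt/\int e^{-q}dt>0$, with integrals over $\R^{M^*}$. Next use the peak at $0\neq v\in\R^{M^*}$ and fix $G^\perp$. Since $h$ is bounded, $\int_{\R^{M^*}}v^\top t\,e^{c_1G-c_2q}dt$ is an entire function of $\zeta$. By \eqref{peak}, the mean of the density proportional to $e^{c_1G-c_2q}$ on $\R^{M^*}$ tends to $v$ as $\zeta\to\infty$. The function is therefore not identically zero, and has countably many zeros. Now apply \eqref{shift}.
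\end{proof}

\begin{proof}[Proof of Proposition \ref{noise}]
We use the following consequence of the inequality of \citet{b02}. For a class of functions bounded by a constant and with variances at most $\sigma^2$, let $S$ be the supremum of the absolute centered empirical averages. Then, with probability at least $1-e^{-y}$,
\begin{equation}\label{bous}
S\leq2\E S+\sqrt{2\sigma^2y/n}+Cy/n .
\end{equation}
Fix a small $\epsilon>0$. For each $M$ and $i\geq0$, apply \eqref{bous} to $\{\tilde g_\theta:\theta\in\Theta_M,\,Q(\theta)\leq u\}$ with
$$u=\epsilon k\Gamma(1+\epsilon)^i,\qquad y=(1+\epsilon)k\ell+(1+\epsilon)^i,\qquad\sigma^2=(1+\epsilon)\tau\sqrt{ku}+C_\epsilon u .$$
At most $2^{s+1}p^k/k!$ models have $k(M)=k$. The total failure probability is thus at most $C_\epsilon\sum_{k\geq1}p^{-\epsilon k}\to0$. Put
$$H(u)=(2\tau\sqrt{ku}\,k\ell/n)^{1/2}=4u^{1/4}(k\Gamma/3)^{3/4}.$$
By the weighted arithmetic--geometric mean inequality, $H(u)\leq\alpha^2u+\alpha^{-2/3}k\Gamma$. By (B3), $\E S\leq C\ell^{-1/2}H(u)$. Since $\ell/n\prec\Gamma$, we have $y/n=o(1)(u+k\Gamma)$ uniformly in $M$ and $i$. Moreover,
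$$\sqrt{2\sigma^2y/n}\leq(1+\epsilon)H(u)+C_\epsilon\ell^{-1/2}u^{3/4}(k\Gamma)^{1/4}+\sqrt{2C_\epsilon uy/n}.$$
So the right side of \eqref{bous} is at most $(1+\epsilon)(\alpha^2u+\alpha^{-2/3}k\Gamma)+o(1)(u+k\Gamma)$. Given $\theta$, take the smallest $i$ with $Q(\theta)\leq u$; then $u\leq(1+\epsilon)Q(\theta)+\epsilon k\Gamma$. For $\epsilon$ small enough, this proves $\PP(\mathcal G)\to1$.

Let $\lambda_0=\min(\lambda,\lambda_c)$. Since $\lambda_0/n\to0$ and $\tilde g_\theta$ is bounded, Taylor's formula gives, uniformly,
$$\ln\E e^{-\lambda_0\tilde S_n(\theta)}\leq\{1+o(1)\}\frac{\lambda_0^2}{2n}\var(\tilde g_\theta).$$
We also have
$$\frac{\lambda_0^2\tau\sqrt{kQ}}{2n}\leq\alpha^{3/2}\lambda_0Q+\alpha^{-3/2}k\frac{\lambda_0^3\tau^2}{16n^2}.$$
By (B4) with small $\epsilon$, it follows that $\ln\E e^{-\lambda_0(\alpha Q+\tilde S_n)}\leq\alpha^{-2}k\lambda_0^3\tau^2/(16n^2)$ for large $n$. On $\mathcal G$, the remaining factor $e^{-(\lambda-\lambda_0)(\alpha Q+\tilde S_n)}$ is at most $e^{\alpha^{-1}k(\lambda-\lambda_0)\Gamma}$. Finally,
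$$\Psi-\ell=\frac{\lambda_0^3\tau^2}{16n^2}+(\lambda-\lambda_0)\Gamma$$
by \eqref{psi}, which gives \eqref{mgf}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ms}]
Put $v=\theta-\theta^*$ and $z=v^\top X$. The loss difference is $-Y\{I(U\leq z)-I(U\leq0)\}$, so
\begin{equation}\label{msq}
Q(\theta)=\E\int_0^zr(u|X)du,\qquad
\E\{g(D,\theta)-g(D,\theta')\}^2=\E\Big|\int_z^{z'}f(u|X)du\Big|,
\end{equation}
where $z'=(\theta'-\theta^*)^\top X$. By (M1), $\int_0^zr(u|x)du\geq c\min(1,z^2)$. By (M2) and the Paley--Zygmund inequality, $Q(\theta)\geq c\min(1,\|v\|^2)$. In fixed dimension, differentiation of \eqref{msq} gives (A1), with $V=\E\{r'(0|X)XX^\top\}$.

For $v$ supported on a given set $M\cup M^*$ of size $d$, the loss differences form a VC-subgraph class of index $O(d)$. It has envelope 1. The subclass $\|v\|\leq\delta$ has envelope $I(|U|\leq\delta\|X_{M\cup M^*}\|)$, whose second moment is at most $C\delta\sqrt d$. For such a class, the expected supremum of the absolute centered empirical averages is at most $C\sqrt{d/n}$ times the $L_2$ norm of the envelope \citep[Theorems 2.6.7 and 2.14.1]{vw96}. Thus
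\begin{equation}\label{vc}
\E\sup_{\|v\|\leq\delta}|S_n|\leq Cd^{3/4}\sqrt{\min(\delta,1)/n},\qquad0<\delta\leq\infty .
\end{equation}
For fixed $d$, summing over dyadic shells gives, for any $A\geq1$,
\begin{equation}\label{dyadic}
\E\sup_v\frac{(nA)^{1/2}|S_n|}{1+A\min(1,\|v\|)}\leq C .
\end{equation}
Taking $A=a$ gives $\xi_n=O_p(1)$.

On a compact set of $t$, the rescaled functions $a^{1/2}\{g(\cdot,\theta^*+t/a)-g(\cdot,\theta^*)\}$ form VC classes of bounded index. Their envelopes are bounded in $L_2$ and are at most $a^{1/2}=o(n^{1/2})$. By \eqref{msq}, their squared $L_2$ distances are at most $C\|t-t'\|$ and converge to $L(t-t')$, where $L(t)=\E\{f(0|X)|t^\top X|\}$. Their means tend to zero. The central limit theorem for classes changing with $n$ \citep[Theorem 2.11.22]{vw96} now gives (A3) and (A4).

This also proves (B1). With $\bar g=0$, (B3) follows from \eqref{vc} and the lower bound on $Q$. Condition (B4) follows from $\var(\tilde g_\theta)\leq C\min(1,\|v\|)\leq C\sqrt{Q(\theta)}$.

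Now assume (M3) and define $\bar g$ as in (B5). Then $\bar S_n=\E(S_n|W_1,\ldots,W_n)$, so Jensen's inequality preserves (B3). Write $v=v_1+v_2$ and $z=z_1+z_2$ for the parts inside and outside $M^*$.

The process $\bar S_n(\theta)$ is an average, over the law of $z_2$, of the process $S_n$ for the predictors $(X_{M^*},1)$ and coefficients $(v_1,z_2)$. This is a single class of dimension $s+1$, and \eqref{dyadic} applies to it with $A=n^{1/3}$. Also $\E\min\{1,\|(v_1,z_2)\|\}\leq\min(1,\|v\|)\leq C\sqrt{Q(\theta)}$. Hence, uniformly in $\theta$,
$$|\bar S_n(\theta)|\leq O_p(1)\{n^{-2/3}+n^{-1/3}\sqrt{Q(\theta)}\}\leq\epsilon Q(\theta)+O_p(n^{-2/3}),$$
which is (B2).

Under (M3), $f(\cdot|X)$ and $r(\cdot|X)$ depend only on $X_{M^*}$. With $z_2'$ an independent copy of $z_2$,
\begin{align*}
\var(\tilde g_\theta)&=\tfrac12\E\Big|\int_{z_1+z_2}^{z_1+z_2'}f(u|X)du\Big|=\tfrac12\E f(0|X)\,\E|z_2-z_2'|+O(\|v\|^2),\\
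Q(\theta)&=\tfrac12\E\{r'(0|X)z_1^2\}+\tfrac12\E r'(0|X)\,\|v_2\|^2+O(\|v\|^3).
\end{align*}
The triangle inequality gives $\E|z_2-z_2'|\leq\sqrt k\,\|v_2\|\,\E|X_j-X_j'|$. This yields (B4) with the stated $\tau$ when $\|v\|$ is small in terms of $\epsilon$. For other $v$, $\var(\tilde g_\theta)\leq1\leq C_\epsilon Q(\theta)$. The constant $\tau$ is attained along the ray with direction $e_j$. The rest of (B5) follows from (M3) and \eqref{msq}.
\end{proof}

\subsection{Proof of theorems}

\begin{proof}[Proof of Theorem \ref{select}]
By Proposition \ref{bic}(i), the models $M\not\supseteq M^*$ are negligible. If $\beta_\infty<\infty$, then $\rho=\infty$ and all the other odds $\Lambda(M)$, $M\neq M^*$, tend to zero because $K\to\infty$. If $\beta_\infty=\infty$, then $\rho_n=K/\beta$ and
$$\beta^{-1}\ln\Lambda(M)\to z_M-z_{M^*}-(|M|-s)\rho,\qquad M\supsetneq M^*.$$
On $\{\Delta<\rho\}$ we therefore have $\pi(M^*|\DD)\to1$ and eventually $\widehat M=M^*$. On $\{\Delta>\rho\}$ we have $\pi(M^*|\DD)\to0$ and eventually $\widehat M\neq M^*$. All three parts follow from Propositions \ref{tv} and \ref{limit}(i),(iv).
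\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
Let $d_n=\E(\theta|\DD)-\E(\theta|M^*,\DD)$ and $r_n=\E(\theta|M^*,\DD)-\theta^*$. Their nonrandom counterparts are $\bar d_n=\bar\theta-\bar\theta_{M^*}$ and $\bar r_n=\bar\theta_{M^*}-\theta^*$.

\medskip\noindent Step 1: The nonrandom expansion.

For $M\supseteq M^*$ and $\theta=\theta^*+t/\sqrt\lambda$, Taylor's formula approximates $\pi(\theta|M)e^{-\lambda Q(\theta)}$ by
$$\pi(\theta^*|M)e^{-q(t)}\Big[1+\lambda^{-1/2}\big\{t^\top\nabla_M\ln\pi(\theta^*|M)-\tfrac16\nabla^3R(\theta^*)[t,t,t]\big\}\Big].$$
By (A1), (A2) and dominated convergence, the absolute error integrated against $1+\|t\|$ over $\R^M$ is $o(\lambda^{-1/2})$. With one more derivative it is $O(\lambda^{-1})$. Gaussian integration by parts then gives
\begin{equation}\label{bias}
\bar\theta_M-\theta^*=b_M/\lambda+o(1/\lambda),
\end{equation}
with remainder $O(\lambda^{-3/2})$ in the smoother case. The nonrandom odds are asymptotic to $c_Me^{-(|M|-s)K}$, with $c_M>0$, for $M\supseteq M^*$. For other models they are $O(e^{-c\lambda})$. Since $K=o(\lambda)$,
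\begin{equation}\label{dbar}
\bar d_n=e^{-\kappa}\lambda^{-3/2}\Big\{\sum_{j\notin M^*}c_{M_j}(b_{M_j}-b_{M^*})+o(1)\Big\}.
\end{equation}

\medskip\noindent Step 2: The case $\nu_\infty=0$.

Here $\rho=\infty$, and eventually $a=\sqrt\lambda$ and $\beta=1$. Let $I=I_{M^*}$ and, with $t=a(\theta-\theta^*)$,
$$J(h)=a^s\sum_{M\neq M^*}\frac{\pi(M)}{\pi(M^*)}\int_{\Theta_M}h(t)e^{Z_n(t)}\pi(\theta|M)d\theta .$$
Let $\bar I,\bar J$ be the same quantities with $G_n$ replaced by zero. On $T_n$,
\begin{equation}\label{lin}
(1+\|t\|)\,|e^{\nu G_n(t)}-1|\,e^{-q_n(t)}\leq C\nu e^{-q_n(t)/2}.
\end{equation}
If $he^{Z_n}$ is replaced by $e^{-q_n/2}$, the sum defining $J$ tends to zero. For $h=1$ and $h=t$, we conclude that
$$I(h)-\bar I(h)=O(\nu),\qquad J(h)-\bar J(h)=o(\nu),\qquad\bar J(h)=o(1).$$
Now
$$ad_n=\frac{I(t)+J(t)}{I(1)+J(1)}-\frac{I(t)}{I(1)},$$
and $a\bar d_n$ is the same function of the barred quantities. Since $I(1)$ has a positive limit, the derivatives of this function are $O(1)$ in $J$ and $o(1)$ in $I$. Thus $d_n=\bar d_n+o(\sigma_n)$, where $\sigma_n=\nu/a=n^{-1/2}\lambda^{1/4}$.

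By \eqref{lin} and dominated convergence, $\{I(t)-\bar I(t)\}/\{\nu I(1)\}\to N$. As $\bar I(t)\to0$, we obtain $r_n=\bar r_n+\sigma_n\{N+o(1)\}$. Along a further subsequence,
\begin{equation}\label{err1}
\frac{r_n}{\|\bar r_n\|+\sigma_n}\to v+\sigma N
\end{equation}
for nonrandom $v$ and $\sigma\geq0$ with $\|v\|+\sigma=1$. This limit is almost surely nonzero when $\var(N)\neq0$. Hence Property 4 is equivalent to \eqref{crit} in this case. Condition (A4) has been used only through $\var(N)\neq0$.

\medskip\noindent Step 3: The case $\nu_\infty>0$ and $\rho=\infty$.

Condition \eqref{crit} holds by \eqref{dbar}. For $M\supseteq M^*$, the vector $a\{\E(\theta|M,\DD)-\theta^*\}=I_M(t)/I_M(1)$ converges. If $\beta_\infty<\infty$, its limit is given by \eqref{warm}. Otherwise it is the unique maximizer of $Z$ on $\R^M$, by \eqref{cold} with $A$ the complement of a small ball around that point. By Proposition \ref{limit}(iii),(v), whenever $\nu_\infty>0$,
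\begin{equation}\label{err2}
ar_n\text{ has an almost surely nonzero finite limit.}
\end{equation}
The odds of the models $M\supsetneq M^*$ tend to zero. The models $M\not\supseteq M^*$ contribute $O(ae^{-c\lambda})$ to $ad_n$. So $ad_n\to0$, and Property 4 holds.

\medskip\noindent Step 4: The case $\rho<\infty$.

Here $\beta\to\infty$. Take $j\notin M^*$, $v=2e_j$ and $A=\{t:\|t-v\|\geq1\}$. By Proposition \ref{limit}(ii), the event $Z(v)>\sup_AZ+p\rho+1$ has positive probability. Bound the normalizing constant of the posterior from below by the contribution of the full model. On this event, \eqref{cold} gives
$$\E\{(1+\|t\|)I(t\in A)|\DD\}\leq e^{\beta\{\sup_AZ-Z(v)+p\rho+o(1)\}}+O(ae^{-c\lambda})\to0 .$$
Since $t_j>1$ outside $A$, we have $\liminf a\,\E(\theta_j|\DD)\geq1$. But $\E(\theta_j|M^*,\DD)=0$, and $ar_n$ is bounded by \eqref{err2}. So Property 4 fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{range}]
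By \eqref{dbar}, $\bar d_n=O(\lambda^{-3/2})$. In (i), $\|\bar r_n\|\asymp1/\lambda$ by \eqref{bias}, so \eqref{crit} always holds. Part (ii) follows because $\lambda^{-3/2}\prec n^{-1/2}\lambda^{1/4}$ is equivalent to $\lambda\succ n^{2/7}$. In (iii), the $j$th coordinate of the sum in \eqref{dbar} is $c_{M_j}e_j^\top b_{M_j}\neq0$. Thus $\|\bar d_n\|\asymp\lambda^{-3/2}$, while $\bar r_n=O(\lambda^{-3/2})$. So \eqref{crit} is equivalent to $\lambda\succ n^{2/7}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{highthm}]
The expansion of $m(M^*)$ and the statements \eqref{err1} and \eqref{err2} involve only the true model. By (B1), they give
\begin{equation}\label{oracle}
\ln m(M^*)=-\tfrac s2\ln\lambda+O_p(\beta),\qquad\frac{\nu}{a\|r_n\|}=O_p(1).
\end{equation}
Since $\Psi\geq\max(\ell,\lambda\Gamma)$ and $n^{-2/3}\prec\Gamma$, we have $\beta\prec\Psi$.

\medskip\noindent Step 1: Part (i).

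Choose $\alpha$ with $\alpha^{-2}=1+\epsilon/2$ and put $c_0=(1-\alpha)/2$. By (B2), there is $\eta_n=O_p(\beta)$ such that, for all $M$ and $\theta$,
\begin{equation}\label{split}
-\lambda(Q+S_n)\leq\eta_n-\lambda(\alpha Q+\tilde S_n)-c_0\lambda Q .
\end{equation}
Only models $M\supseteq M^*$ meet a sufficiently small fixed ball around $\theta^*$. Inside the ball $Q\geq c\|\theta-\theta^*\|^2$. Outside it $Q\geq c$ and $\|\theta-\theta^*\|\leq C\sqrt k$. For $M\neq M^*$, therefore,
\begin{equation}\label{vol}
\int(1+\sqrt\lambda\|\theta-\theta^*\|)e^{-c_0\lambda Q}\pi(\theta|M)d\theta
\leq I(M\supsetneq M^*)\,C^k\lambda^{-(s+k)/2}+C\sqrt k\,e^{-c\lambda}.
\end{equation}
The ratio $\pi(M)/\pi(M^*)$ equals $e^{-\kappa k}$ for $M\supsetneq M^*$, and is always at most $e^{\kappa(s+1)-\kappa k}$. Define
$$\Xi=\sum_{M\neq M^*}\Lambda(M)\,\E\big(1+\sqrt\lambda\|\theta-\theta^*\|\,\big|\,M,\DD\big),\qquad\delta=Ce^{\alpha^{-2}\Psi-K},$$
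with $C$ large, and note that $\delta\to0$. We combine \eqref{mgf}, \eqref{split} and \eqref{vol} with the bound $2^{s+1}p^k/k!$ on the number of models. This gives
$$\E\{I(\mathcal G)e^{-\eta_n}m(M^*)\Xi\}\leq C\lambda^{-s/2}\sum_{k\geq1}\frac{\delta^k}{k!}+Ce^{\kappa(s+1)-c\lambda}\sum_{k\geq1}\frac{(\sqrt\lambda\,\delta)^k}{k!}\leq C\lambda^{-s/2}\delta .$$
The last step holds because the second sum is at most $\sqrt\lambda\,\delta e^{\sqrt\lambda}$ and $\kappa=o(\lambda)$. By Markov's inequality and \eqref{oracle},
$$\Xi\leq\delta e^{O_p(\beta)}=o_p\big(e^{(1+\epsilon)\Psi-K}\big).$$
As $1-\pi(M^*|\DD)\leq\Xi$, Properties 1--3 follow. Under the stronger condition, $\Xi=o_p(\nu)$. Since $\|d_n\|\leq\Xi(\lambda^{-1/2}+\|r_n\|)$ and $\lambda^{-1/2}\leq1/a$, \eqref{oracle} gives Property 4.

\medskip\noindent Step 2: Part (ii).

On $\mathcal G$, \eqref{oracle}--\eqref{vol} give, simultaneously for all $M\neq M^*$,
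$$\Lambda(M)\leq e^{O_p(\beta)}\Big\{\big(Ce^{\lambda\Gamma/\alpha-K}\big)^k+\lambda^{s/2}e^{\kappa s+k\lambda\Gamma/\alpha-c\lambda}\Big\}.$$
Here the factor $\sqrt k$ of \eqref{vol} is absent because we integrate without the weight $1+\sqrt\lambda\|\theta-\theta^*\|$. We have $K-\lambda\Gamma/\alpha\geq cK$ and $\beta\prec K\prec\lambda$. Also $k\Gamma\to0$ uniformly, by the size restriction. Hence $\max_{M\neq M^*}\Lambda(M)=o_p(1)$.

\medskip\noindent Step 3: Counting the redundant coordinates that improve the fit.

Assume (B5) and $\lambda\Gamma\to\infty$. Fix $0<\omega<\omega'<1$. We show that, with probability tending to one, at least $p^{1-\omega'}$ indices $j$ satisfy
\begin{equation}\label{many}
\ln\Lambda(M_j)\geq-K+\{1-o_p(1)\}\,\omega^{2/3}\lambda\Gamma,
\end{equation}
with a common $o_p(1)$ term.

Identify all the spaces $\Theta_{M_j}$. Let $u=\omega^{2/3}\Gamma/3$, and choose $\theta_n$ on the ray of (B5) with $Q(\theta_n)=u$. Let $\mathcal C$ be the $(s+1)$-dimensional cube centered at $\theta_n$ with side $\lambda^{-1/2}$. Since $\lambda^{-1/2}\prec\sqrt u\asymp\|\theta_n-\theta^*\|$, we have $Q=\{1+o(1)\}u$ on $\mathcal C$. By (B2), $\sup_{\mathcal C}|\bar S_n|=o_p(u)$.

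Let $h_j$ be the average of $\tilde g_\theta$ over $\mathcal C$ in the model $M_j$. Given $W$, these variables are centered, bounded and i.i.d. over $j$. By (B5), $\E(h_j-\tilde g_{\theta_n})^2\leq C\lambda^{-1/2}=o(\sqrt u)$, so $\E h_j^2\sim\tau\sqrt u$. The conditional variance $\varsigma^2=\sum_i\E\{h_j(D_i)^2|W_i\}$ does not depend on $j$. It is a sum of bounded nonnegative i.i.d. terms whose total mean diverges. Chebyshev's inequality gives $\varsigma^2=\{1+o_p(1)\}n\tau\sqrt u$.

Kolmogorov's lower exponential bound \citep[Theorem 5.2.2]{s74} states the following. For a sum of independent, centered, uniformly bounded variables with total variance $\varsigma^2$, the probability of exceeding $x$ is at least $\exp[-\{1+o(1)\}x^2/(2\varsigma^2)]$ when $x/\varsigma\to\infty$ and $x/\varsigma^2\to0$. We apply it to $-\sum_ih_j(D_i)$, given $W_1,\ldots,W_n$, with $x=4nu$. Here $x/\varsigma^2=O_p(\sqrt u)$ and
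$$\frac{x^2}{2\varsigma^2}=\{1+o_p(1)\}\frac{8nu^{3/2}}{\tau}=\{1+o_p(1)\}\,\omega\ell .$$
So the events $\{n^{-1}\sum_ih_j(D_i)\leq-4u\}$ are conditionally independent, each with probability at least $p^{-\omega-o_p(1)}$. By Chebyshev's inequality for the binomial law, at least $p^{1-\omega'}$ of them occur with probability tending to one. For each such $j$, Jensen's inequality on $\mathcal C$ gives
$$m(M_j)\geq c\lambda^{-(s+1)/2}\exp[\{3-o_p(1)\}\lambda u].$$
Together with \eqref{oracle} and $\beta\prec\lambda\Gamma$, this proves \eqref{many}.

\medskip\noindent Step 4: Parts (iii) and (iv).

In (iv), $\lambda\Gamma\geq K\to\infty$. Taking $\omega^{2/3}>1-\epsilon$ in \eqref{many} gives $\max_j\Lambda(M_j)\to\infty$ in probability.

For (iii) we pass to subsequences. Suppose first that $\lambda\Gamma\to\infty$, and that $\ell/\Psi$ and $\lambda\Gamma/\Psi$ converge. By \eqref{psi} there are fixed $0<\omega<\omega'<1$ such that $(1-\omega')\ell+\omega^{2/3}\lambda\Gamma\geq(1-\epsilon/2)\Psi$ eventually. Then \eqref{many} gives
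$$\ln\sum_j\Lambda(M_j)\geq\{\epsilon/2-o_p(1)\}\Psi .$$

Suppose instead that $\lambda\Gamma$ is bounded. Then $\lambda\prec n^{2/3}$ and $\Psi=\ell+O(1)$. Center the cube $\mathcal C$ at $\theta^*$. On it, $\lambda Q\leq C$ and $\E|\lambda S_n(\theta)|\leq C\lambda^{3/4}n^{-1/2}\to0$, uniformly in $j$. Jensen's inequality, applied jointly over $j$ and $\theta\in\mathcal C$, and \eqref{oracle} give
$$\ln\sum_j\Lambda(M_j)\geq\ell-K-O_p(1)\geq\epsilon\Psi-O_p(1).$$
In both cases $\pi(M^*|\DD)=o_p(1)$. Proposition \ref{tv} completes the proof.
\end{proof}

\end{document}
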